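\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{fact}[theo]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Tor}{Tor}

\title{A short proof of the classification of split reductive monoids over a general base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
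\begin{abstract}
We give a short proof of the theorem of Chi and Jacques that reductive monoids with a given split unit group over a connected scheme are classified by weight monoids. Canonical bases, Grosshans' theorems and the theory of spherical embeddings are replaced by Weyl's dimension formula, the Cartan decomposition and Nakayama's lemma. The argument needs no reduction to a noetherian base, and it shows that the flatness required of these monoids follows from the other axioms.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and motivations}
Like an affine toric variety, a normal affine monoid with reductive unit group is governed by convex geometry. Over an algebraically closed field this was made precise by Renner \cite{Renner} using a cone stable under the Weyl group, by Vinberg \cite{Vinberg} in characteristic zero using a monoid of dominant weights, and by Rittatore \cite{Rittatore} using a colored cone. Chi and Jacques \cite{CJ} recently extended the classification to an arbitrary base scheme. The purpose of this article is to deduce their theorem from a few classical facts about reductive groups.

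We begin with the objects to be classified. Let $G$ be a pinned split reductive group over $\ZZ$, with maximal torus $T$, opposite Borel subgroups $B=TU$ and $B^-=TU^-$, and Weyl group $W$. Every pinned split reductive group over a scheme is a base change of such a group, and base changes are denoted by the same letters. Let $X$ be the character lattice of $T$ and $X^+$ the set of dominant weights. We write $\mu\le\la$ if $\la-\mu$ is a sum of positive roots.

\begin{defi}\label{def:monoid}
A \emph{rigidified reductive $G$-monoid} over a scheme $S$ is a monoid scheme $\cM$ over $S$, together with an isomorphism from $G$ to its unit group $\cM^\times$, such that $\cM\to S$ is affine, flat and finitely presented and its geometric fibers are integral and normal. A \emph{morphism} of such objects is a homomorphism of monoid schemes inducing the identity of $G$.
\end{defi}

\begin{defi}
A subset $\Lambda\subset X^+$ is \emph{downward closed} if it contains every $\mu\in X^+$ such that $\mu\le\la$ for some $\la\in\Lambda$. A \emph{weight monoid} is a finitely generated, downward closed submonoid $\cL\subset X^+$ which generates the group $X$ and is saturated: if $\la\in X$ and $n\la\in\cL$ for some $n\ge1$, then $\la\in\cL$.
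\end{defi}

For a rigidified reductive $G$-monoid $\cM$ over a field $k$, let $\cL(\cM)$ be the set of $\la\in X^+$ for which some nonzero $f\in k[\cM]$ satisfies
\begin{equation}\label{eq:eigen}
f(b'xb)=\la(b')f(x)\la(b)\qquad(b'\in B^-,\ b\in B).
\end{equation}
Equivalently, $(-\la,\la)$ is a weight of $T\times T$ on $k[\cM]^{U^-\times U}$.

\subsection{Results and strategies}
We prove the following statement, which is \cite[Theorems 1.3 and 3.7]{CJ}.

\begin{theo}[Chi--Jacques]\label{theo:main}
Let $S$ be a nonempty scheme.
\begin{enumerate}
\item If $\cM$ is a rigidified reductive $G$-monoid over $S$, then $\cL(\cM_s)$ is a weight monoid for each $s\in S$. It is unchanged by extension of the residue field, and it is a locally constant function of $s$.
\item Suppose that $S$ is connected, and let $\cL(\cM)$ be the value of this function. Then $\cM\mapsto\cL(\cM)$ is a bijection from the isomorphism classes of rigidified reductive $G$-monoids over $S$ to the weight monoids. A morphism $\cM\to\cM'$ exists if and only if $\cL(\cM')\subset\cL(\cM)$, and it is then unique.
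\end{enumerate}
\end{theo}

In \cite{CJ} the monoids are built from Lusztig's dual canonical basis, and their finite generation and normality are established in a companion paper. Uniqueness over a field is proved with invariant valuations and two theorems of Grosshans. After a reduction to noetherian rings, it is extended in turn to domains, to reduced rings and to rings with nilpotents, the last step relying again on the companion paper.

Our proof is organized around one expansion. For a ring $R$ and a function $f\in R[G]$, write
\begin{equation}\label{eq:expansion}
f(gth)=\sum_{\chi\in X}f_\chi(g,h)\,\chi(t)\qquad(g,h\in G,\ t\in T).
\end{equation}
A weight monoid amounts to a $W$-stable cone $K$. Let $\bA_R(K)$ be the ring of those $f$ for which only characters in $K$ occur in \eqref{eq:expansion}. The monoid attached to $K$ will be $\Spec\bA_R(K)$. There are three steps.
\begin{itemize}
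\item A dimension count shows that $\bA_R(K)=\bA_\ZZ(K)\otimes R$ (Proposition \ref{prop:base-change}).
\item The Cartan decomposition gives an integrality criterion (Proposition \ref{prop:integral}). Over $\ZZ$ it yields finite generation, and over a field it yields uniqueness.
\item By Nakayama's lemma, the weights of $T$ on the fibers of any reductive monoid $\cM$ are locally constant, and $\cM$ has no other weights (Proposition \ref{prop:constant}). Locally this produces a morphism $\Spec\bA_R(K)\to\cM$. It is an isomorphism because it is one on fibers.
\end{itemize}
The last step applies to every ring $R$ at once. It also makes no use of the flatness of $\cM$, which is therefore automatic (Remark \ref{rem:flat}). The results of \cite{CJ} on orbit closures, adjoint quotients and very flat monoids are not treated here.

\subsection{Related work}
Apart from \cite{CJ}, the closest work is that of Wang \cite[\S2.3]{Wang}. Over a perfect field he constructs Renner's monoids as the spectra of the same algebras $\bA_k(K)$, deduces their normality from the toric case, and proves finite generation by the Cartan decomposition. Proposition \ref{prop:integral} and the normality argument in Theorem \ref{theo:existence} are adapted from his proof of \cite[Proposition 2.3.2]{Wang}. The Cartan decomposition also appears in \cite[Lemma 3.5]{CJ}.

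The algebras in question are truncations of the regular representation in the sense of Donkin \cite{Donkin}. Doty \cite{Doty} identified the coordinate ring of a normal reductive monoid with such a truncation, for monoids with a zero and one-dimensional center over an algebraically closed field. Proposition \ref{prop:base-change} is a form of Donkin's base change theorem for generalized Schur algebras. We prove it directly, using the easy half of the argument behind the Donkin--Koppinen filtration (see \cite{Koppinen} and \cite[II.4.20]{Jantzen}). Filtrations of this kind give integral models of the Vinberg monoid \cite{Zhu,Nath}, while Bao and Song \cite{BaoSong} use canonical bases to construct integral models of affine embeddings of symmetric spaces.

What we add is the observation that the arguments of Wang and Donkin together give existence over $\ZZ$, and the proof of uniqueness over an arbitrary base in \S\ref{sec:family}--\ref{sec:proof}.

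\subsection{Organization of the article}
Existence is proved in \S\ref{sec:construction} and uniqueness in \S\ref{sec:classification}. The classical results that we quote are stated in Appendix \ref{sec:appendix}. Nothing from \cite{CJ} or its companion paper is used, and the classification over a field is not assumed.

\subsection{Notations and conventions}
Rings are commutative, and $X_\QQ=X\otimes\QQ$. Identities such as \eqref{eq:eigen} and \eqref{eq:expansion} refer to points with values in arbitrary algebras. The abelian group $\ZZ[G]$ is free, because it embeds in the coordinate ring of the big cell $U^-\times T\times U$, which has a basis of monomials. Hence $R[G]$ and $R[G\times G]$ are free $R$-modules.

A $G$-module over $R$ is an $R[G]$-comodule $V$, not necessarily finite or flat over $R$. It has a weight decomposition $V=\bigoplus V_\chi$, with projections $p_\chi$. Its \emph{matrix coefficients} are the functions $x\mapsto\phi(xv)$, where $v\in V$ and $\phi\colon V\to R$ is linear. Recall that $u-1$ strictly raises weights for $u\in U$ and strictly lowers them for $u\in U^-$. So if $V$ has no weight $>\la$, then
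\begin{equation}\label{eq:top}
b\,p_\la=\la(b)\,p_\la,\qquad p_\la\,b'=\la(b')\,p_\la\qquad(b\in B,\ b'\in B^-).
\end{equation}

The group $G\times G$ acts on functions by $((g,h)f)(x)=f(g^{-1}xh)$. When a space of functions is regarded as a $G$-module, the action is that of the second factor. Thus $f$ has weight $\chi$ if $f(xt)=f(x)\chi(t)$.

\section{Monoids attached to cones: construction}\label{sec:construction}
In this section we attach to each weight monoid a reductive monoid over $\ZZ$, and hence over every scheme.

\subsection{Weight monoids and Renner cones}
By a \emph{Renner cone} we mean a $W$-stable convex polyhedral cone $K\subset X_\QQ$ which spans $X_\QQ$. The following dictionary is \cite[Corollary 2.14]{CJ}, with a shorter proof.

\begin{lem}\label{lem:cones}
The map $K\mapsto K\cap X^+$ is an isomorphism from the set of Renner cones to the set of weight monoids, both ordered by inclusion.
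\end{lem}
\begin{proof}
The intersection of $K$ with the dominant chamber is a polyhedral cone. It has full dimension, since its $W$-translates cover $K$. Its lattice points therefore form a saturated monoid which generates $X$, and which is finitely generated by Gordan's lemma.

Let $\mu\le\la$ be dominant weights with $\la\in K$, and let $y$ be a linear form that is nonnegative on $K$. Choose $w\in W$ such that $wy$ is nonpositive on the positive roots. As $w\mu\le\mu\le\la$, we have $y(\mu)=(wy)(w\mu)\ge(wy)(\la)\ge0$. Hence $\mu\in K$, and $K\cap X^+$ is a weight monoid. The equality $K\cap X=W(K\cap X^+)$ shows that $K'\subset K$ if and only if $K'\cap X^+\subset K\cap X^+$.

Conversely, let $\cL$ be a weight monoid and $K$ the Renner cone generated by $W\cL$. If $\mu\in K\cap X^+$, there are $n\ge1$, $w_j\in W$ and $\la_j\in\cL$ with
\[n\mu=\sum_j w_j\la_j\le\sum_j\la_j.\]
Thus $n\mu\in\cL$, and so $\mu\in\cL$. This proves that $K\cap X^+=\cL$.
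\end{proof}

\subsection{The support of a function}
Let $R$ be a ring. Since $X$ is a basis of $R[T]$, the identity \eqref{eq:expansion} defines functions $f_\chi\in R[G\times G]$, almost all zero.

\begin{defi}
The \emph{support} of $f\in R[G]$ is $\supp f=\{\chi\in X\mid f_\chi\ne0\}$. For a subset $P\subset X_\QQ$ we put
\[\bA_R(P)=\{f\in R[G]\mid\supp f\subset P\}.\]
\end{defi}

\begin{lem}\label{lem:support}
Let $P\subset X_\QQ$.
\begin{enumerate}
\item Supports are $W$-stable, and $\supp(ff')\subset\supp f+\supp f'$.
\item $\bA_R(P)$ is a $G\times G$-submodule of $R[G]$, and its weights lie in $P$.
\item $\bA_R(P)$ contains the matrix coefficients of every $G$-module whose weights lie in $P$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) If $n\in G(\ZZ)$ represents $w\in W$, then $f_{w\chi}(g,h)=f_\chi(gn,n^{-1}h)$. For the second assertion, multiply the two expansions.

(2) The map $f\mapsto f_\chi$ is $G\times G$-equivariant, where $G\times G$ translates $g$ on the left and $h$ on the right. As $G$ is flat, the kernel of $f\mapsto(f_\chi)_{\chi\notin P}$ is a submodule. If $f\neq0$ has weight $\chi$, then $f_\chi(g,1)=f(g)$, so $\chi\in\supp f$.

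(3) An element $t\in T$ acts by $\sum\chi(t)p_\chi$. Hence for $f(x)=\phi(xv)$ we have
\begin{equation}\label{eq:coefficient}
f_\chi(g,h)=\phi(g\,p_\chi\,hv),
\end{equation}
and this vanishes unless $\chi$ is a weight of the module.
\end{proof}

The Weyl modules $V(\la)$ of Fact \ref{fact:weyl} supply the functions that we shall need.

\begin{lem}\label{lem:delta}
Let $K$ be a Renner cone and $\chi\in K\cap X$. There is a function $\delta_\chi\in\bA_\ZZ(K)$ of weight $\chi$ whose restriction to $T$ is $\chi$. If $\chi$ is dominant, then $\delta_\chi$ satisfies \eqref{eq:eigen} with $\la=\chi$. If $\chi$ is fixed by $W$, then $\delta_\chi$ is a character of $G$.
\end{lem}
\begin{proof}
Let $\la$ be the dominant conjugate of $\chi$. The weights of $V(\la)$ lie in $K$ by Lemma \ref{lem:cones}, and $V(\la)_\chi$ has rank one. Let $\delta_\chi$ be the matrix coefficient of $V(\la)$ defined by $p_\chi xp_\chi=\delta_\chi(x)p_\chi$. The first assertion follows from Lemma \ref{lem:support}(3), and the second from \eqref{eq:top}. If $\chi$ is fixed by $W$, it is both the highest and the lowest weight, so $V(\la)$ has rank one.
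\end{proof}

\subsection{Base change}
\begin{prop}\label{prop:base-change}
Let $P=W\Lambda$, where $\Lambda\subset X^+$ is downward closed. Then $\bA_\ZZ(P)$ is a direct summand of the abelian group $\ZZ[G]$, and $\bA_\ZZ(P)\otimes R=\bA_R(P)$ for every ring $R$. In particular, this holds for $\bA_\ZZ(K)=\bA_\ZZ(K\cap X)$ when $K$ is a Renner cone.
\end{prop}
\begin{proof}
Consider the homomorphism of free abelian groups
\[\theta\colon\ZZ[G]\to\bigoplus_{\chi\in X\setminus P}\ZZ[G\times G],\qquad f\mapsto(f_\chi).\]
Its image is free, so its kernel $\bA_\ZZ(P)$ is a direct summand. The kernel of $\theta\otimes R$ is $\bA_R(P)$. Writing $C$ for the cokernel of $\theta$, we have the universal coefficient sequence
\begin{equation}\label{eq:uct}
0\to\bA_\ZZ(P)\otimes R\to\bA_R(P)\to\Tor_1^\ZZ(C,R)\to0.
\end{equation}
Supports are finite, and $\Lambda$ is the directed union of its finite downward closed subsets. We may therefore assume that $\Lambda$ is finite. Put $N=\sum_{\la\in\Lambda}d_\la^2$, where $d_\la$ is the rank of $V(\la)$.

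We claim that $\dim\bA_k(P)\le N$ for every field $k$. This is clear if $\Lambda$ is empty. Otherwise choose $\la$ maximal in $\Lambda$. It is also maximal in $P$, so the $G$-module $\bA_k(P)$ has no weight $>\la$. Each $f\in\bA_k(P)$ is a matrix coefficient of this module: take $v=f$, and let $\phi$ be evaluation at $1$. By \eqref{eq:coefficient} and \eqref{eq:top},
\[f_\la(gb,b'h)=\la(b)f_\la(g,h)\la(b')\qquad(b\in B,\ b'\in B^-).\]
Thus $f\mapsto f_\la$ maps $\bA_k(P)$ into the tensor product $E_\la\otimes E'_\la$ of the two spaces in Fact \ref{fact:dimension}, which has dimension $d_\la^2$. Because supports are $W$-stable, the kernel is $\bA_k(P\setminus W\la)$. The set $\Lambda\setminus\{\la\}$ is downward closed, and the claim follows by induction.

The modules $V(\la)\otimes\QQ$ with $\la\in\Lambda$ are absolutely irreducible and pairwise nonisomorphic, so their matrix coefficients span a space of dimension $N$. This space lies in $\bA_\QQ(P)$ by Lemma \ref{lem:support}(3). By the claim and \eqref{eq:uct} for $R=\QQ$, the free abelian group $\bA_\ZZ(P)$ has rank $N$. The claim and \eqref{eq:uct} for $R=\FF_p$ now give $\Tor_1^\ZZ(C,\FF_p)=0$ for every prime $p$. Hence $C$ is torsion-free, and the last term of \eqref{eq:uct} vanishes for all $R$.
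\end{proof}

\subsection{An integrality criterion}
\begin{prop}\label{prop:integral}
Let $R$ be $\ZZ$ or a field. Let $A\subset R[G]$ be a finitely generated $G\times G$-stable subalgebra with the same fraction field $F$ as $R[G]$. Let $K\subset X_\QQ$ be a convex cone generated by characters that are restrictions to $T$ of elements of $A$. Then $\bA_R(K)$ is contained in the normalization $\widetilde A$ of $A$.
\end{prop}
\begin{proof}
The normal domain $\widetilde A$ is noetherian by Fact \ref{fact:finite}(1), so it is the intersection of its localizations at primes of height one. Let $\fo\subset F$ be one of these discrete valuation rings. Let $\xi\in G(F)$ be the generic point, so that $f(\xi)=f$ for all $f\in R[G]$. By the Cartan decomposition (Fact \ref{fact:cartan}),
\[\xi=gth\qquad\text{with }g,h\in G(\fo),\ t\in T(F).\]
The image of $\xi$ in $\Spec A$ is an $\fo$-point. Since $G\times G$ acts on $\Spec A$ and the map $G\to\Spec A$ is equivariant, the image of $t=g^{-1}\xi h^{-1}$ is an $\fo$-point too. In other words, $a(t)\in\fo$ for all $a\in A$.

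The valuation of $\chi(t)$ is a linear function of $\chi$. We have just seen that it is nonnegative on generators of $K$, so $\chi(t)\in\fo$ for all $\chi\in K\cap X$. For $f\in\bA_R(K)$ we conclude that
\[f=f(gth)=\sum_{\chi\in K\cap X}f_\chi(g,h)\chi(t)\in\fo.\qedhere\]
\end{proof}

\subsection{The monoid of a Renner cone}
\begin{theo}\label{theo:existence}
Let $K$ be a Renner cone. Then $\cM(K)=\Spec\bA_\ZZ(K)$ is a rigidified reductive $G$-monoid over $\ZZ$. For every field $k$, the coordinate ring of $\cM(K)_k$ is $\bA_k(K)$, its set of weights is $K\cap X$, and $\cL(\cM(K)_k)=K\cap X^+$.
\end{theo}
\begin{proof}
Put $A=\bA_\ZZ(K)$. It is a subring of $\ZZ[G]$ by Lemma \ref{lem:support}(1), and in particular it is flat over $\ZZ$.

\emph{Step 1: the monoid structure.} Since $A$ is $G\times G$-stable, the comultiplication maps it into $(A\otimes\ZZ[G])\cap(\ZZ[G]\otimes A)$. This intersection is $A\otimes A$, because $A$ is a direct summand. Thus $A$ is a sub-bialgebra, and $G\to\cM(K)$ is a homomorphism of monoid schemes.

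\emph{Step 2: the unit group.} Summing the $W$-translates of an interior lattice point of $K$ gives a $W$-fixed interior lattice point $\nu$. The character $\delta=\delta_\nu\in A$ has support $\{\nu\}$. For $f\in\ZZ[G]$ and large $n$ we have
\[\supp(\delta^nf)\subset n\nu+\supp f\subset K.\]
Hence $\ZZ[G]=A[\delta^{-1}]$, and $G$ is the open subscheme of $\cM(K)$ where $\delta$ is invertible. The function $\delta$ is multiplicative on $\cM(K)$ and $\delta(1)=1$, so it takes an invertible value on every unit. Therefore $\cM(K)^\times=G$.

\emph{Step 3: finite generation.} By Step 2, some finite subset of $A$ generates the fraction field of $\ZZ[G]$. Enlarge it by the functions $\delta_\chi$, for $\chi$ in a finite set of lattice points generating $K$. By Fact \ref{fact:finite}(2), the resulting set lies in a $G\times G$-submodule of $A$ that is finite over $\ZZ$. The ring $A'$ generated by this submodule satisfies the hypotheses of Proposition \ref{prop:integral}, so $A'\subset A\subset\widetilde{A'}$. By Fact \ref{fact:finite}(1), $A$ is a finite $A'$-module. Hence it is a finitely presented $\ZZ$-algebra.

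\emph{Step 4: the fibers.} For a field $k$, Proposition \ref{prop:base-change} gives $A\otimes k=\bA_k(K)$. Let $\overline T$ be the normal toric variety $\Spec k[K\cap X]$. By definition, $\bA_k(K)$ is the inverse image of $k[G\times\overline T\times G]$ under the homomorphism $k[G]\to k[G\times T\times G]$ given by multiplication. The variety $G\times\overline T\times G$ is normal and contains $G\times T\times G$ as a dense open subset. It follows that $\bA_k(K)$ is integrally closed in the normal domain $k[G]$, and so it is a normal domain.

The weights of $\bA_k(K)$ lie in $K$ by Lemma \ref{lem:support}(2), and a function satisfying \eqref{eq:eigen} has weight $\la$. The functions $\delta_\chi$ remain nonzero over $k$, since $\delta_\chi(1)=1$. The last two assertions now follow from Lemma \ref{lem:delta}.
\end{proof}

\section{Monoids over a base: classification}\label{sec:classification}
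We now show that every rigidified reductive $G$-monoid is locally a base change of some $\cM(K)$.

\subsection{The cone of a monoid over a field}
\begin{prop}\label{prop:field}
Let $\cM$ be a rigidified reductive $G$-monoid over an algebraically closed field $k$. The convex cone $K$ generated by the weights of $k[\cM]$ is a Renner cone, and restriction to $G$ is an isomorphism $k[\cM]\to\bA_k(K)$.
\end{prop}
\begin{proof}
By Fact \ref{fact:units}, $G$ is a dense open subset of $\cM$. So $A=k[\cM]$ is a finitely generated $G\times G$-stable subalgebra of $k[G]$ with the same fraction field. The cone $K$ is $W$-stable, and it is polyhedral because $A$ is generated by finitely many weight vectors. It spans $X_\QQ$: a cocharacter vanishing on $K$ acts trivially on $\cM$ by right translation, hence trivially on $G$, and is therefore zero.

Let $a\in A$ be a nonzero function of weight $\chi$, and choose $g\in G(k)$ with $a(g)\ne0$. The function $x\mapsto a(gx)/a(g)$ lies in $A$ and restricts to $\chi$ on $T$. Since $A$ is normal, Proposition \ref{prop:integral} gives $\bA_k(K)\subset A$. Conversely, every element of $A$ is a matrix coefficient of the $G$-module $A$, so $A\subset\bA_k(K)$ by Lemma \ref{lem:support}(3).
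\end{proof}

\subsection{Weights in a family}\label{sec:family}
Let $R$ be any ring and $\cM=\Spec A$ a rigidified reductive $G$-monoid over $R$. Right translation by $T$ makes $A=\bigoplus_{\chi\in X}A_\chi$ a graded algebra. For $s\in\Spec R$, with residue field $\kappa(s)$, the fiber $A(s)=A\otimes_R\kappa(s)$ is a graded domain. Its weights form the monoid
\[P(s)=\{\chi\in X\mid A_\chi\otimes_R\kappa(s)\ne0\}.\]

\begin{prop}\label{prop:constant}
The function $s\mapsto P(s)$ is locally constant on $\Spec R$. If $\chi$ belongs to no $P(s)$, then $A_\chi=0$.
\end{prop}
\begin{proof}
Choose homogeneous generators $a_1,\dots,a_m$ of the $R$-algebra $A$, of weights $\chi_1,\dots,\chi_m$. By Dickson's lemma, the set $\{n\in\mathbb N^m\mid\sum n_i\chi_i=\chi\}$ has finitely many minimal elements for the coordinatewise order. Every monomial of weight $\chi$ in the $a_i$ is the product of one of the corresponding monomials and a monomial of weight $0$. So $A_\chi$ is a finite $A_0$-module. By Nakayama's lemma,
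\begin{equation}\label{eq:nakayama}
\chi\notin P(s)\quad\Longrightarrow\quad(A_\chi)_\fq=0\ \text{ for every prime $\fq$ of $A_0$ lying over $s$.}
\end{equation}
This proves the second assertion.

The monoid $P(s)$ is generated by those $\chi_i$ that it contains. For the first assertion it is thus enough to fix $\chi$ and to show that both $\chi\in P(s)$ and $\chi\notin P(s)$ are open conditions on $s$.

Suppose that $\chi\in P(s)$, and choose $a\in A_\chi$ with nonzero image in $A(s)$. The map $A(s)\to\kappa(s)[G]$ is injective by Fact \ref{fact:units}. So one of the coordinates of $a|_G$ in an $R$-basis of $R[G]$ does not vanish at $s$. At every point $s'$ where this coordinate does not vanish, $a$ is nonzero in $A(s')$, and $\chi\in P(s')$.

Suppose that $\chi\notin P(s)$. Apply \eqref{eq:nakayama} to the prime $\fq$ consisting of those $c\in A_0$ whose value $c(1)\in R$ on the unit section vanishes at $s$. As $A_\chi$ is finite over $A_0$, we obtain $c\in A_0$ such that $cA_\chi=0$ and $c(1)$ does not vanish at $s$. At every point $s'$ where $c(1)$ does not vanish, $c$ is a nonzero element of the domain $A(s')$ that annihilates $A_\chi\otimes_R\kappa(s')$. Hence $\chi\notin P(s')$.
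\end{proof}

\subsection{The classification theorem}\label{sec:proof}
\begin{proof}[Proof of Theorem \ref{theo:main}]
Let $\cM$ be a rigidified reductive $G$-monoid over $S$. By Proposition \ref{prop:constant}, $S$ is covered by nonempty affine open subsets $\Spec R$ on which $P(s)$ is constant. Fix one of them, write $\cM_R=\Spec A$, and let $K$ be the cone generated by this constant value. Extending a field does not change weights, so $K$ is the Renner cone that Proposition \ref{prop:field} attaches to each geometric fiber of $\cM_R$.

By Proposition \ref{prop:constant}, all weights of the $G$-module $A$ lie in $K$. For $a\in A$, the function $a|_G$ is the matrix coefficient $x\mapsto(xa)(1)$ of this module. By Lemma \ref{lem:support}(3) and Proposition \ref{prop:base-change}, restriction to $G$ is therefore a homomorphism
\[A\longrightarrow\bA_R(K)=\bA_\ZZ(K)\otimes R.\]
It is a homomorphism of bialgebras, since $A\to R[G]$ is one and $\bA_R(K)$ is a direct summand of $R[G]$. We obtain a homomorphism of monoid schemes $\cM(K)_R\to\cM_R$ inducing the identity of $G$. By Proposition \ref{prop:field} it is an isomorphism on geometric fibers. Its source is flat, so it is an isomorphism by Fact \ref{fact:fibers}.

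Theorem \ref{theo:existence} now gives $\cL(\cM_k)=K\cap X^+$ for every homomorphism from $R$ to a field $k$. With Lemma \ref{lem:cones}, this proves (1).

Suppose that $S$ is connected. By (1) and Lemma \ref{lem:cones}, the same cone $K$ occurs on all our open subsets. The local isomorphisms agree on overlaps, since each is given by restricting functions to $G$. Hence $\cM\cong\cM(K)_S$. Conversely, for every Renner cone $K$, the base change $\cM(K)_S$ is a rigidified reductive $G$-monoid with weight monoid $K\cap X^+$. The bijection in (2) follows from Lemma \ref{lem:cones}.

Finally, a morphism $\cM(K)_S\to\cM(K')_S$ is unique if it exists, because locally on $S$ it must be given by an inclusion $\bA_R(K')\subset\bA_R(K)$ of subalgebras of $R[G]$. It exists if $K'\subset K$. Conversely, if it exists, comparing the weights on one fiber gives $K'\cap X\subset K\cap X$, so $K'\subset K$. By Lemma \ref{lem:cones} this is equivalent to $K'\cap X^+\subset K\cap X^+$.
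\end{proof}

\begin{rem}\label{rem:flat}
The flatness of $\cM$ was not used in this section. Thus a monoid scheme with unit group $G$ that is affine and finitely presented over $S$, with integral normal geometric fibers, is locally isomorphic to some $\cM(K)_S$. In particular it is flat.
\end{rem}

\begin{rem}
Let $\cL=K\cap X^+$. By uniqueness, $\cM(K)$ is the monoid that \cite{CJ} constructs from $\cL$ with the dual canonical basis. The dimension count in Proposition \ref{prop:base-change} describes its coordinate ring in terms of the Peter--Weyl decomposition of $\QQ[G]$:
\[\bA_\ZZ(K)=\ZZ[G]\cap\bigoplus_{\la\in\cL}V(\la)_\QQ^*\otimes V(\la)_\QQ.\]
\end{rem}

\appendix
\section{Recollection of classical results}\label{sec:appendix}
We state the results quoted above in the form in which they are used. The first three concern the group $G$.

\begin{fact}[Weyl modules; {\cite[II.2 and II.8.3]{Jantzen}}]\label{fact:weyl}
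For each $\la\in X^+$ there is a $G$-module $V(\la)$ over $\ZZ$, free of finite rank $d_\la$, such that $V(\la)_\QQ=V(\la)\otimes\QQ$ is absolutely irreducible with highest weight $\la$. Each of its weights is $W$-conjugate to a dominant weight $\le\la$, and the weights in $W\la$ have multiplicity one.
\end{fact}

\begin{fact}[Weyl's dimension formula; {\cite[II.4.5 and II.5.11]{Jantzen}}]\label{fact:dimension}
For every field $k$ and every $\la\in X^+$, both of the spaces
\begin{align*}
E_\la&=\{f\in k[G]\mid f(xb)=f(x)\la(b)\text{ for }b\in B\},\\
E'_\la&=\{f\in k[G]\mid f(b'x)=\la(b')f(x)\text{ for }b'\in B^-\}
\end{align*}
have dimension $d_\la$.
\end{fact}
In the notation of \cite{Jantzen}, inversion identifies $E'_\la$ with $H^0(\la)$, and right translation by the longest element $w_0\in W$ identifies $E_\la$ with $H^0(-w_0\la)$. Their characters are given by Weyl's formula in every characteristic, as a consequence of Kempf's vanishing theorem, and $d_{-w_0\la}=d_\la$.

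\begin{fact}[Cartan decomposition; see {\cite[Theorem 4.1 and Remarks 3.5, 4.2]{AHH}}]\label{fact:cartan}
If $\fo$ is a discrete valuation ring with fraction field $F$, then $G(F)=G(\fo)T(F)G(\fo)$.
\end{fact}
As $G$ is split, no completeness and no hypothesis on the residue field are needed. The remaining facts do not involve reductivity.

\begin{fact}[{\cite[II, \S2, Corollaire 3.6]{DG}}]\label{fact:units}
The unit group of an affine monoid scheme of finite type over a field is an open subscheme.
\end{fact}

\begin{fact}[{\cite[Tag 0335]{Stacks} and \cite[I.2.13]{Jantzen}}]\label{fact:finite}
The following finiteness properties hold.
\begin{enumerate}
\item If $A$ is a domain of finite type over $\ZZ$ or over a field, then its normalization is a finite $A$-module.
\item If $H$ is a flat affine group scheme over $\ZZ$, then every finite subset of an $H$-module lies in a submodule that is finite over $\ZZ$.
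\end{enumerate}
\end{fact}

\begin{fact}[{\cite[Corollaire 17.9.5]{EGA}}]\label{fact:fibers}
Let $Y\to Y'$ be a morphism of finitely presented $S$-schemes, with $Y$ flat over $S$. If it is an isomorphism on all geometric fibers, then it is an isomorphism.
\end{fact}

\end{document}
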